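\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Caputo Standard $\alpha$-Families of Maps:
Global Convergence up to the Second Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the asymptotic behavior of all trajectories of the
fractional and the fractional difference Caputo Standard $\alpha$-Families of
Maps, for every order $0<\alpha<1$ and every nonlinearity parameter $K>0$ up
to and including the second bifurcation value $K_{c2}=\pi K_{c1}/2$. For
$K\le K_{c1}$, every trajectory starting in $(-\pi,\pi)$ converges to zero.
For $K_{c1}<K\le K_{c2}$, every such trajectory converges to the antisymmetric
period two cycle, apart from a discrete set of initial conditions which lead
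to zero. Away from the two bifurcation values the deviation from the attractor
decays as $n^{-\alpha}$, and at $K_{c2}$ it decays as $n^{-\alpha/3}$. Both
coefficients are found explicitly. The bound $K_{c2}$ is sharp for both
families: just above it, trajectories converge to $\pi$-shift cycles. The
proofs rest on a change of variable after which the maps obey a maximum
principle.
\end{abstract}
\maketitle

{\bf Long-time behavior is hard to read off a simulation of a map with
power-law memory. Transients decay algebraically, and a trajectory which has
looked periodic for a very long time may still bifurcate or become chaotic.
The existing theory lists the cycles that a trajectory could approach and
tests the simplest of them for linear stability. It does not say where a given
trajectory goes. Here that question is answered for the two basic maps with
sine nonlinearity, throughout the fixed point and antisymmetric period two
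regions of their bifurcation diagrams for orders between zero and one. In
these regions power-law memory and falling factorial-law memory produce
exactly the same attractors once the nonlinearity parameter is rescaled.}

\section{Introduction}

Fractional maps originate in the equations of kicked systems with fractional
derivatives \cite{TZ,E13}, and fractional difference maps in equations with
Caputo differences \cite{WBZ}. Edelman \cite{E14} compared the two Standard
$\alpha$-Families of Maps ($\alpha$FMs) and summarized their behavior in an
$\alpha$--$K$ diagram. It shows a stable fixed point below a curve $K_{c1}$
and a stable antisymmetric period two ($T=2$) sink between $K_{c1}$ and a
second curve $K_{c2}$. For $0<\alpha<1$ the sinks were observed to attract at
the rate $n^{-\alpha}$. These conclusions came from simulations and from
calculations in which convergence was assumed.

Later work has gone in two directions. The first concerns the equations that a
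limiting cycle must satisfy. They were found for $T=2$ in \cite{E18}, where
the $\pi$-shift solutions of both families are shown to appear at
$\pi K_{c1}/2$. They were extended to all periods in \cite{E21,EH} and to
bifurcation points in \cite{EHS,E25}. The second direction is local stability.
The linear stability interval of a fixed point is known \cite{AA,CGN,E23}. So
is the rate $n^{-\alpha}$ for linear fractional difference equations
\cite{CGN,Anh} and for numerical schemes near a stable equilibrium \cite{WZ}.
Bhalekar and Gade \cite{BG} found the stability region of linear fractional
difference equations with period two coefficients and applied it heuristically
to nonlinear cycles.

None of these results shows that a trajectory of a Standard $\alpha$FM
converges to a $T=2$ cycle, and none excludes coexisting periodic or chaotic
attractors. Global convergence is known for scalar Caputo differential
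equations \cite{DK}, but its proof uses the fact that solutions never cross.
This fails for oscillating trajectories of maps.

The aim here is to prove the part $0<\alpha<1$, $K\le K_{c2}$ of the diagram
in a stronger, global form. The formulas for $K_{c1}$, $K_{c2}$, and the
cycles are those of \cite{E14,E18,E23}. The new results are the convergence of
every trajectory, the discreteness of the exceptional set, the exact
asymptotics on the cycle, and the proof that the limit of a trajectory changes
its type exactly at $K_{c2}$.

Sec.~\ref{Maps} recalls the two families and brings them to a common form.
Sec.~\ref{Prop} states and proves the results.

\section{Caputo Standard $\alpha$-Families of Maps of the Orders $0<\alpha<1$}
\label{Maps}

\subsection{Fractional and Fractional Difference Kernels}

For $0<\alpha<1$ and $K>0$ both families are given by \cite{E14}
\begin{equation}
x_n=x_0-K\sum_{k=0}^{n-1}u_{n-k}\sin x_k .
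\label{Map}
\end{equation}
We work on the real line. A shift of $x_0$ by $2\pi$ shifts the whole
trajectory, and $\pm\pi$ are fixed points, so it suffices to take $|x_0|<\pi$.
The map is also invariant under $x\to-x$.

By Euler's gamma and beta integrals, both kernels are moment sequences,
$u_{n+1}=\int_0^1t^n\omega(t)\,dt$.
\begin{itemize}
\item For the fractional map,
\[
u_n=\frac{n^{\alpha-1}}{\Gamma(\alpha)},\qquad
\omega(t)=\frac{\sin\pi\alpha}{\pi}\,(-\ln t)^{-\alpha}.
\]
\item For the fractional difference map,
\[
u_n=\frac{\Gamma(n+\alpha-1)}{\Gamma(\alpha)\Gamma(n)},\qquad
\omega(t)=\frac{\sin\pi\alpha}{\pi}\,t^{\alpha-1}(1-t)^{-\alpha}.
\]
\end{itemize}
For either kernel put
\begin{equation}
\frac1{K_{c1}}=\sum_{n=1}^\infty(-1)^{n+1}u_n
=\int_0^1\frac{\omega(t)\,dt}{1+t},\qquad
K_{c2}=\frac\pi2K_{c1},\qquad \kappa=\frac K{K_{c1}} .
\label{Kc}
\end{equation}
For the fractional difference map $K_{c1}=2^\alpha$.

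\subsection{Inversion of the Kernels}

We need the following result on reciprocal power series, which goes back to
Kaluza \cite{Kal}; see \cite{LL} for this form.

\begin{theorem}\label{ThK}
Let $v_0,v_1,\dots$ be the moments of a finite nonzero positive measure on
$[0,1]$. Then $v_0/\sum_{n\ge0}v_nz^n=1-\sum_{k\ge1}b_kz^k$ for $|z|<1$, where
$b_1,b_2,\dots$ is also the moment sequence of a finite positive measure on
$[0,1]$.
\end{theorem}

In particular, the $b_k$ are nonnegative, nonincreasing, and log-convex. If
$\sum v_n=\infty$, then letting $z\uparrow1$ gives $\sum b_k=1$. We also use
Karamata's theorem \cite{Feller}: if $v_n\ge0$ is monotone and $\gamma>0$,
then $\sum v_nz^n\sim(1-z)^{-\gamma}$ as $z\uparrow1$ if and only if
$v_n\sim n^{\gamma-1}/\Gamma(\gamma)$.

Let
\[
U(z)=\sum_{n\ge1}u_nz^n=\int_0^1\frac{z\,\omega(t)\,dt}{1-tz},\qquad
A(z)=\frac z{U(z)} .
\]
By Theorem~\ref{ThK}, $A(z)=u_1^{-1}(1-\sum_{k\ge1}a_kz^k)$ with nonincreasing
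$a_k\ge0$ and $\sum a_k=1$. Hence $ka_k\to0$. Since $U(z)\sim(1-z)^{-\alpha}$,
Karamata's theorem gives
\begin{equation}
\frac{A(z)}{1-z}=\sum_{n\ge0}r_nz^n,\qquad
r_n=\frac1{u_1}\sum_{k>n}a_k\sim\frac{n^{-\alpha}}{\Gamma(1-\alpha)} .
\label{rn}
\end{equation}
We identify a sequence with its generating function and write $\sin x$ for the
sequence $(\sin x_n)$. Then $x$ is the trajectory with initial condition $\xi$
if and only if
\begin{equation}
F(\xi,x):=A(z)\,x-\xi\,\frac{A(z)}{1-z}+Kz\,\sin x=0 .
\label{GF}
\end{equation}

\begin{lemma}\label{LZ}
In the disk $|z|\le1$ the function $A(z)+\lambda z$ has no zeros if
$0<\lambda<K_{c1}$. If $\lambda>K_{c1}$, it has exactly one zero, which is
simple and lies in $(-1,0)$.
\end{lemma}
\pf
The values at $z=0$ and $z=1$ are $1/u_1$ and $\lambda$. At the other points
$A\ne0$ and $A+\lambda z=A(1+\lambda U)$. Since
${\rm Im}\,U={\rm Im}\,z\int_0^1\omega\,|1-tz|^{-2}dt$, a zero must be real.
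On $[-1,1)$ we have $U'>0$, $U(-1)=-1/K_{c1}$, and $U(0)=0$.
\epf

\subsection{The Offset Form of the Maps}

Put $s_n=\sin x_n$ for $n\ge0$, $s_{-1}=0$, and $\sigma_n=s_n+s_{n-1}$. Define
the {\it offset} $y_n$ by
\begin{equation}
x_n=y_n-\kappa s_{n-1}
\label{Off}
\end{equation}
for $n\ge0$, and set $y_n=x_0$ for $n<0$. Thus $x_n$ follows the Sine Map with
a varying additive term. To find the equation for this term, let
\[
h_n=K_{c1}\int_0^1\frac{t^n\omega(t)}{1+t}\,dt,\qquad\mbox{so that}\qquad
h_0=1,\quad h_{n-1}+h_n=K_{c1}u_n .
\]
Substitution into Eq.~(\ref{Map}) gives
$y_{n+1}=x_0-\kappa\sum_{k=0}^nh_{n+1-k}\sigma_k$. Theorem~\ref{ThK}, applied
to the moment sequence $h_1,h_2,\dots$, whose sum diverges, gives
\[
\frac{h_1}{\sum_{n\ge0}h_{n+1}z^n}=1-\sum_{k\ge1}c_kz^k,\qquad
c_k\ge0,\qquad \sum_{k\ge1}c_k=1 .
\]
Write $h=h_1$ and $c=c_1=h_2/h_1$. For all $n\ge0$ we obtain
\begin{equation}
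y_{n+1}=\sum_{k=1}^\infty c_k\,y_{n+1-k}-\kappa h\,\sigma_n .
\label{Rec}
\end{equation}
The new offset is an average of the earlier ones, corrected by a term which
vanishes on antisymmetric and on $\pi$-shift cycles.

\begin{lemma}\label{LC}
For both kernels and every $0<\alpha<1$, all $c_k$ are positive,
$c_k=O(k^{-1-\alpha})$, and
\begin{equation}
\tau_n:=\sum_{k>n}c_k\sim\frac{2h\,n^{-\alpha}}{K_{c1}\Gamma(1-\alpha)} .
\label{tau}
\end{equation}
Moreover,
\begin{equation}
0<h<c<1,\qquad c^2\ge\tfrac53\,h(1-c),
\label{Ineq}
\end{equation}
and at least one of the inequalities $h\le2/5$ and $c\ge5/8$ holds.
\end{lemma}
\pf
From $(1+z)\sum_{n\ge0}h_nz^n=1+K_{c1}U(z)$ we get
$\sum\tau_nz^n\sim(2h/K_{c1})(1-z)^{\alpha-1}$, which yields Eq.~(\ref{tau}).
As $c_k$ is nonincreasing, this implies both statements about $c_k$. Clearly
$h_2<h_1$, and the Cauchy--Schwarz inequality gives $h_1^2<h_0h_2$. So
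$0<h<c<1$.

For the fractional map, $\omega$ increases and $1/(1+t)$ decreases.
Chebyshev's integral inequality for the probability measure $2t\,dt$ gives
\[
\frac1{1+c}=\frac{\int_0^1t\,\omega\,(1+t)^{-1}dt}{\int_0^1t\,\omega\,dt}
\le\int_0^1\frac{2t\,dt}{1+t}=2(1-\ln2).
\]
Hence $c>0.629>5/8$, and $c^2/(1-c)\ge5c/3>5h/3$.

For the fractional difference map, $h=2^\alpha-1\le\alpha$ and
$1+c=\alpha/(1-2^{-\alpha})$. The inequality $t/(1-e^{-t})\ge1+t/2$ with
$t=\alpha\ln2$ gives $c\ge0.44+\alpha/2$. Therefore
\[
c^2-2h(1-c)\ge1.25\alpha^2-0.68\alpha+0.1936>0,
\]
because the discriminant is negative. Finally, $h>2/5$ implies $\alpha>2/5$
and $c>0.64$.
\epf

\section{Global Properties of the Two Caputo Standard $\alpha$FMs}
\label{Prop}

The following three theorems hold for both families and every $0<\alpha<1$.
For $\kappa>1$, let $x_*$ be the root of $x=\kappa\sin x$ in $(0,\pi)$.

\begin{theorem}\label{ThG}
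Let $|x_0|<\pi$.

(a) If $0<K\le K_{c1}$, then $x_n\to0$.

(b) If $K_{c1}<K\le K_{c2}$, then $a=\lim_{n\to\infty}(-1)^nx_n$ exists and
equals $x_*$, $-x_*$, or $0$. The set $E_K$ of initial conditions for which
$a=0$ has no accumulation point in $(-\pi,\pi)$.
\end{theorem}

\begin{theorem}\label{ThR}
Let $|x_0|<\pi$. Suppose that either $0<K<K_{c1}$, in which case we put $a=0$,
or $K_{c1}<K<K_{c2}$ and $x_0\notin E_K$. Then
\begin{equation}
x_n=(-1)^na+\frac{x_0}{K\,\Gamma(1-\alpha)\cos a}\,n^{-\alpha}+o(n^{-\alpha}).
\label{Rate}
\end{equation}
\end{theorem}

\begin{theorem}\label{ThS}
Let $|x_0|<\pi$ and $x_0\notin E_{K_{c2}}$, and let $a=\pm\pi/2$ be the limit
in Theorem~\ref{ThG} for $K=K_{c2}$.

(a) For $K=K_{c2}$, with the real cube root,
\begin{equation}
x_n=(-1)^na+\left(\frac{4x_0}{\pi K_{c2}\Gamma(1-\alpha)}\right)^{1/3}
n^{-\alpha/3}+o(n^{-\alpha/3}).
\label{Crit}
\end{equation}

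(b) There is $\varepsilon=\varepsilon(\alpha,x_0)>0$ such that, for
$K_{c2}<K<K_{c2}+\varepsilon$, the trajectory from $x_0$ converges to a
$\pi$-shift cycle:
\[
x_n-(-1)^na\ \longrightarrow\ {\rm sign}(x_0)\arccos(K_{c2}/K).
\]
\end{theorem}

Throughout the proofs $g(x)=x-\kappa\sin x$. By Eq.~(\ref{Off}),
\begin{equation}
g(x_n)=y_n-\kappa\sigma_n .
\label{gy}
\end{equation}

\subsection{$K\le K_{c2}$: A Maximum Principle}

Here and in the next three subsections $\kappa\le\pi/2$. An {\it entire
solution} is a bounded sequence $(x_n)_{n\in\mathbb Z}$ which satisfies
Eqs.~(\ref{Off}) and (\ref{Rec}) for all $n\in\mathbb Z$, with $s_n=\sin x_n$
for all $n$. The next lemma applies to entire solutions, and to trajectories
when $n\ge1$.

\begin{lemma}\label{LM}
Suppose that $d_j:=\Lambda-y_j\ge0$ for all $j\le n$. Then
\begin{equation}
(1-c)\,d_n\ge c\,(x_n-x_{n-1})+\kappa(c+h)s_{n-1}-\kappa(c-h).
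\label{Jump}
\end{equation}
Suppose in addition that $y_{n+1}\ge\Lambda$, that $|x_n|,|x_{n-1}|<\pi$, and
that the $y_j$ with $j\le n+1$ are not all equal to $\Lambda$. Then
\[
g(x_n)>\Lambda\qquad\mbox{and}\qquad x_n<\pi/2 .
\]
\end{lemma}
\pf
Eq.~(\ref{Rec}) gives $d_n\ge c\,d_{n-1}+\kappa h(s_{n-1}+s_{n-2})$, and
Eq.~(\ref{Off}) gives
\[
d_{n-1}=d_n+x_n-x_{n-1}+\kappa(s_{n-1}-s_{n-2}).
\]
Eliminating $d_{n-1}$ and using $c>h$ and $s_{n-2}\le1$, we obtain
Eq.~(\ref{Jump}).

Under the additional assumptions, Eq.~(\ref{Rec}) reads
\begin{equation}
-\kappa h\sigma_n=(y_{n+1}-\Lambda)+c\,d_n+\sum_{k\ge2}c_kd_{n+1-k},
\label{Top}
\end{equation}
where the terms on the right are nonnegative and not all zero. Since $c>h$, we
get $-\kappa\sigma_n>d_n\ge0$. By Eq.~(\ref{gy}), $g(x_n)>\Lambda$.

Assume that $x_n\ge\pi/2$. Then $s_{n-1}<-s_n<0$, so $x_{n-1}=-v$ with
$0<v<\pi$ and $\sin v>\sin(\pi-x_n)$. Hence $S:=x_n+v-\pi>0$, and
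\[
-\sigma_n=\sin v-\sin(\pi-x_n)\le S .
\]
On the other hand, Eq.~(\ref{Jump}) and $2\kappa\le\pi$ give
$(1-c)d_n\ge c(x_n+v-2\kappa)\ge cS$. By Eqs.~(\ref{Top}) and (\ref{Ineq}),
\[
\kappa hS\ \ge\ -\kappa h\sigma_n\ \ge\ c\,d_n\ \ge\ \frac{c^2}{1-c}\,S\
\ge\ \frac53\,hS .
\]
This contradicts $\kappa\le\pi/2<5/3$.
\epf

The first consequence is that a trajectory never leaves $(-\pi,\pi)$.

\begin{lemma}\label{LB}
If $3.1\le R<\pi$ and $|x_0|\le R$, then $|x_n|\le R$ and $|y_n|\le R$ for all
$n\ge0$.
\end{lemma}
\pf
Assume both bounds up to time $n$. By symmetry it suffices to prove the upper
bounds at time $n+1$.

First, $|y_1|=|x_0-\kappa h\sin x_0|\le\max(|x_0|,\pi/2)$. If $n\ge1$ and
$y_{n+1}>R$, then Lemma~\ref{LM} gives $g(x_n)>R$ with $-\pi<x_n<\pi/2$. But
$g\le\pi/2$ on this interval. So $y_{n+1}\le R$.

If $x_n\ge0$, then $x_{n+1}\le y_{n+1}\le R$. Let $x_n=-v<0$. By
Lemma~\ref{LC} there are two cases.
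\begin{itemize}
\item
Let $h\le2/5$, so that $Ku_1=\kappa(1+h)<2.2$. Since $u_k$ is positive and
decreasing, Eq.~(\ref{Map}) gives
\[
x_{n+1}-x_n=-Ku_1s_n+K\sum_{k=0}^{n-1}(u_{n-k}-u_{n+1-k})s_k
\le Ku_1(1+\sin v).
\]
Maximizing over $v$, we find
\[
x_{n+1}\le2.2(1+\sin v)-v\le2.2+\sqrt{3.84}-\arccos(5/11)<3.1 .
\]
\item
Let $c\ge5/8$, and suppose that $x_{n+1}>R$. With $\Lambda=R$ we have
$R-x_{n+1}=d_{n+1}-\kappa\sin v$. Eq.~(\ref{Jump}) at time $n+1$ gives
\begin{eqnarray*}
(1-c)(R-x_{n+1})&\ge&c\,(3.1+v-\kappa)-\kappa\sin v+\kappa h(1-\sin v)\\
&\ge&\tfrac58\left(3.1-\tfrac\pi2+v\right)-\tfrac\pi2\min(v,1).
\end{eqnarray*}
The last expression is smallest at $v=1$, where it exceeds $1.58-\pi/2>0$.
This is a contradiction. \epf
\end{itemize}

\subsection{$K\le K_{c2}$: Convergence of All Trajectories}

We pass to limiting solutions, a standard device for Volterra equations
\cite{GLS}. Fix $R\in[3.1,\pi)$, and let $\Omega_R$ be the set of entire
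solutions with $|x_n|\le R$ for all $n$. It is shift invariant and compact in
the topology of pointwise convergence. Take any trajectories $x^{(i)}$ with
$|x^{(i)}_0|\le R$ and any times $n_i\to\infty$. By Lemma~\ref{LB} and
dominated convergence in Eq.~(\ref{Rec}), a subsequence of the shifts
$(x^{(i)}_{n_i+n})_n$ converges to an element of $\Omega_R$.

\begin{lemma}\label{LO}
Let $\Omega\subset\Omega_R$ be nonempty, closed, and shift invariant, and let
$\Lambda$ be the maximum of $|y_n|$ over $\Omega$.

(a) If $\Lambda=0$, then each $x\in\Omega$ has the form $x_n=(-1)^na$ with
$g(a)=0$.

(b) If $\Lambda>0$, then $-g(|x_0|)>\Lambda$ for some $x\in\Omega$.
\end{lemma}
\pf
(a) Eq.~(\ref{Rec}) gives $\sigma_n=0$. So $g(x_n)=0$ by Eq.~(\ref{gy}), and
$x_{n+1}=-\kappa s_n=-x_n$.

(b) Replacing $\Omega$ by $-\Omega$ if necessary, take $x\in\Omega$ with
$y_1=\Lambda$. Suppose first that $y_j=\Lambda$ for all $j\le1$. Then
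$\sigma_0=\sigma_{-1}=0$, and Eq.~(\ref{gy}) gives $x_0=\Lambda+\kappa s_0$
and $x_{-1}=\Lambda-\kappa s_0$. Thus $\Lambda=(x_0+x_{-1})/2<\pi$ and
$0=\sigma_0=2\sin\Lambda\cos(\kappa s_0)$. This forces $|s_0|=1$. Hence
$x_0=-x_{-1}=\pm\pi/2$ and $\Lambda=0$, a contradiction.

So Lemma~\ref{LM} applies, and $g(x_0)>\Lambda$ with $x_0<\pi/2$. If $x_0<0$,
we are done, since $g$ is odd. Suppose that $x_0\ge0$. The function $g$ is
convex on $[0,\pi]$ and $g(0)=0<g(x_0)$, so it increases on $[x_0,\pi]$.
Therefore $\Lambda<g(\pi/2)=\pi/2-\kappa$. Let $L$ be the maximum of $|x_n|$
over $\Omega$. By Eq.~(\ref{Off}), $L\le\Lambda+\kappa<\pi/2$. A second use of
Eq.~(\ref{Off}) gives $L\le\Lambda+\kappa\sin L$. Thus
$g(L)\le\Lambda<g(x_0)$, which is impossible because $L\ge x_0$.
\epf

The levels produced by part (b) can be crossed in only one direction.

\begin{lemma}\label{LT}
Suppose that $|y_n|\le\Lambda$ for $n\ge N$, and that $v\in(0,\pi)$ satisfies
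$-g(v)>\Lambda$. If $|x_n|\ge v$ for some $n\ge N$, then
$|x_j|\ge\kappa\sin v-\Lambda>v$ for all $j>n$.
\end{lemma}
\pf
We have $v\le|x_n|\le\kappa+\Lambda<\kappa+\kappa\sin v-v\le\pi-v$. So
$|s_n|\ge\sin v$, and Eq.~(\ref{Off}) gives
$|x_{n+1}|\ge\kappa\sin v-\Lambda>v$. The claim follows by induction.
\epf

We can now prove the convergence statements of Theorem~\ref{ThG}. Take a
trajectory with $|x_0|\le R$, and let $\Omega$ be the set of limits of its
shifts. Then $\Lambda=\limsup|y_n|$.

Suppose that $\Lambda>0$. By Lemma~\ref{LO}(b), the sequence $|x_n|$ has a
limit point $v>0$ with $\kappa\sin v-\Lambda>v$. Choose $0<v'<v$ and
$\Lambda'>\Lambda$ with $\kappa\sin v'-\Lambda'>v$. Since $|x_n|\ge v'$
infinitely often, Lemma~\ref{LT} applied to $v'$ and $\Lambda'$ gives
$\liminf|x_n|>v$. This is a contradiction.

Hence $\Lambda=0$. By Lemma~\ref{LO}(a), the increments of the sequence
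$(-1)^nx_n$ tend to zero and its limit points are zeros of $g$. There are
finitely many zeros, so the sequence converges. For $\kappa\le1$ the only zero
is $0$. For $1<\kappa\le\pi/2$ the zeros are $0$ and $\pm x_*$.

\subsection{$K_{c1}<K\le K_{c2}$: The Exceptional Initial Conditions}

To finish the proof of Theorem~\ref{ThG} we show that $E_K$ has no
accumulation point in $(-\pi,\pi)$.

\subsubsection{Uniform convergence on $E_K$}

On $[0,\pi]$ the function $-g$ increases up to its maximum at
$x_c=\arccos(1/\kappa)<x_*$. By Lemma~\ref{LO}, the maximum of $|y_n|$ over
$\Omega_R$ is less than $-g(x_c)$. By compactness there are $N$ and
$\Lambda'<-g(x_c)$ such that $|y_n|\le\Lambda'$ for all $n\ge N$ and all
trajectories with $|x_0|\le R$. Lemma~\ref{LT} and the convergence just proved
show that
\[
E_K\cap[-R,R]=\{x_0\in[-R,R]:\ |x_n|\le x_c\mbox{ for all }n\ge N\}.
\]
In particular, this set is closed.

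Let $\Omega$ consist of the elements of $\Omega_R$ with $|x_n|\le x_c$ for all
$n$. Let $L$ and $\Lambda$ be the maxima of $|x_n|$ and $|y_n|$ over $\Omega$.
If $|x_n|=L$, then $L\ge|x_{n+1}|\ge\kappa\sin L-\Lambda$. So
$\Lambda\ge-g(L)\ge-g(|x_0|)$ for all $x\in\Omega$. Lemma~\ref{LO} now gives
$\Lambda=0$ and $\Omega=\{0\}$. By compactness again, $x_n\to0$ uniformly on
$E_K\cap[-R,R]$.

Let $\mathcal B$ be the Banach space of real sequences tending to zero, with
the supremum norm. Since $R$ may be arbitrarily close to $\pi$, the set $E_K$
is closed in $(-\pi,\pi)$, and the trajectory is a continuous
$\mathcal B$-valued function of its initial condition $\xi\in E_K$.

\subsubsection{Analytic continuation}

The map $F:\mathbb R\times\mathcal B\to\mathcal B$ of Eq.~(\ref{GF}) is real
analytic. Let $\xi^*\in E_K$ have the trajectory $x^*$. The derivative
$D=\partial_xF(\xi^*,x^*)$ is lower triangular with nonzero diagonal, so it is
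injective. Since $\cos x^*_n\to1$, it differs by a compact operator from
multiplication by $A+Kz$.

By Lemma~\ref{LZ}, $A+Kz=(z-z_0)Q(z)$, where $-1<z_0<0$ and $Q$ has absolutely
summable coefficients and no zeros in $|z|\le1$. By Wiener's lemma, $1/Q$ also
has absolutely summable coefficients, so multiplication by $Q$ is invertible
on $\mathcal B$. Multiplication by $z-z_0$ is injective, with range
$\{f\in\mathcal B:f(z_0)=0\}$. Hence $D$ is an injective Fredholm operator.

We apply the Lyapunov--Schmidt reduction. Let $P$ be a bounded projection onto
the range of $D$. By the analytic implicit function theorem, the solutions of
$PF=0$ near $(\xi^*,x^*)$ form an analytic curve $x=X(\xi)$. By the continuity
established above, a point $\xi$ near $\xi^*$ belongs to $E_K$ if and only if
the analytic function $F(\xi,X(\xi))$ vanishes there. So each point of $E_K$
is either isolated or interior. The set of accumulation points of $E_K$ is
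therefore both open and closed in $(-\pi,\pi)$.

It remains to show that $0\in E_K$ is not interior. If it were,
differentiating $F(\xi,X(\xi))=0$ at $\xi=0$ would give
$(A+Kz)X'(0)=A/(1-z)$. Setting $z=z_0$ would give $A(z_0)=0$, whereas
$A(z_0)=-Kz_0\ne0$. Theorem~\ref{ThG} is proved.

\subsection{$K<K_{c2}$: The Rate of Convergence}

We prove Theorem~\ref{ThR}. Put $w_n=x_n-(-1)^na$ and $\lambda=K\cos a$. Then
$w_n\to0$. Also $0<\lambda<K_{c1}$, because $\kappa\cos x_*=x_*\cot x_*$ lies
in $(0,1)$ for $0<x_*<\pi/2$. Write
\[
K\sin x_n=(-1)^nK_{c1}a+(\lambda+\epsilon_n)w_n,\qquad\epsilon_n\to0 .
\]
With $\epsilon w$ denoting the sequence $(\epsilon_nw_n)$, Eq.~(\ref{GF})
becomes
\begin{equation}
(A+\lambda z)\,w=x_0\frac A{1-z}-a\,\frac{A+K_{c1}z}{1+z}-z\,(\epsilon w).
\label{Lin}
\end{equation}
Since $A(-1)=K_{c1}$, for $n\ge1$ the $n$th coefficient of
$(A+K_{c1}z)/(1+z)$ has the modulus
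\[
\frac1{u_1}\Bigl|\sum_{k>n}(-1)^ka_k\Bigr|\le\frac{a_{n+1}}{u_1}=o(1/n).
\]

By Lemma~\ref{LZ} and Wiener's lemma, $\rho=1/(A+\lambda z)$ has absolutely
summable coefficients $\rho_n$, and their sum is $1/\lambda$. The identity
$\rho'=-\rho^2(A'+\lambda)$ and $ka_k\to0$ imply $n\rho_n\to0$. Consequently,
\[
\sum_{n/2<k\le n}|\rho_k|\,(n-k+1)^{-\alpha}=o(n^{-\alpha}).
\]
It follows that convolution with $\rho$ is bounded in the norm
$\sup_n(n+1)^\alpha|f_n|$. By dominated convergence for the terms $k\le n/2$,
it also follows that
\begin{equation}
n^\alpha f_n\to b\qquad\mbox{implies}\qquad n^\alpha(\rho*f)_n\to b/\lambda .
\label{Conv}
\end{equation}

Let $M_n=\max_{k\le n}(k+1)^\alpha|w_k|$. Multiply Eq.~(\ref{Lin}) by $\rho$,
and treat separately the finitely many terms in which $\epsilon_k$ is not yet
small. This gives $M_n\le{\rm const}+M_n/2$, so $w_n=O(n^{-\alpha})$. By
Eq.~(\ref{rn}), the $n$th coefficient on the right of Eq.~(\ref{Lin}) is then
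$x_0n^{-\alpha}/\Gamma(1-\alpha)+o(n^{-\alpha})$. Now Eq.~(\ref{Conv}) yields
Eq.~(\ref{Rate}).

\subsection{$K$ at and just above $K_{c2}$}

We prove Theorem~\ref{ThS}. Since $0\in E_{K_{c2}}$, by symmetry we may assume
$x_0>0$. Let $\pi/2\le\kappa\le2$ and $w_n=x_n-(-1)^na$, where $a=\pm\pi/2$.
For $n\ge1$, Eq.~(\ref{Off}) gives
\begin{equation}
|w_n-y_n|=|\kappa\cos w_{n-1}-\pi/2|\le(\kappa-\pi/2)+w_{n-1}^2 .
\label{wy}
\end{equation}

\subsubsection{Reduction to an equation for the offset}

Freeze the offset at a value $\Lambda$. A $T=2$ cycle $m\pm\delta$ of the map
$x\mapsto\Lambda-\kappa\sin x$ satisfies
\[
m=\Lambda-\kappa\sin m\cos\delta,\qquad \delta/\sin\delta=\kappa\cos m .
\]
For $(\Lambda,\kappa)$ near $(0,\pi/2)$, the implicit function theorem gives a
unique solution $(m,\delta)$ near $(0,\pi/2)$. It is analytic, $m=0$ at
$\Lambda=0$, and $\partial m/\partial\Lambda=1$ at the base point. The value
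of $\sigma_n$ on this cycle is
\[
f(\Lambda)=2\sin m\cos\delta .
\]
The function $\delta/\sin\delta$ increases, and at $\pi/2$ it has the value
$\pi/2$ and the derivative $1$. This has two consequences.
\begin{itemize}
\item For $\kappa=\pi/2$ we have $\cos\delta\sim\pi m^2/4$, so
$f(\Lambda)\sim\pi\Lambda^3/2$ as $\Lambda\to0$.
\item For $\kappa>\pi/2$, put $m_*=\arccos(\pi/(2\kappa))$. At $\Lambda=m_*$
the solution is $(m,\delta)=(m_*,\pi/2)$. For small $\Lambda>0$, $f(\Lambda)$
has the sign of $\Lambda-m_*$.
\end{itemize}

By log-convexity, $c_k\ge c_1(c_2/c_1)^{k-1}$. So we can fix $0<\eta<1/2$ such
that $\theta=2\eta$ satisfies $4\theta^{k/2}\le c_k$ for all $k\ge1$. Next fix
a small $\eta_1$ with $0<\eta_1<\min(\eta/4,x_0/2)$, and then
$\kappa_1\in(\pi/2,\pi/2+\eta/4)$ close to $\pi/2$. We choose them so that,
for $|\Lambda|\le\eta_1$ and $\pi/2\le\kappa\le\kappa_1$, the above
description applies, the frozen cycle is within $\eta$ of $\pm\pi/2$, and
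$f(\eta_1)\ge f_0$ for a constant $f_0>0$.

\begin{lemma}\label{LR}
Fix $N\ge1$. Let $|\Lambda|\le\eta_1$, $\pi/2\le\kappa\le\kappa_1$, and
$n\ge N$, and suppose that $|w_j|\le\eta$ for $N-1\le j\le n$. Then
\begin{equation}
y_{n+1}-\Lambda+\kappa hf(\Lambda)
=\sum_{j=N}^np_j\,(y_j-\Lambda)+\tau_n\bigl(x_0-\Lambda+o(1)\bigr),
\label{Red}
\end{equation}
for some numbers $p_j$ with $\frac12c_{n+1-j}\le p_j\le\frac32c_{n+1-j}$. The
term $o(1)$ tends to zero as $n\to\infty$, uniformly in $\Lambda$ and
$\kappa$.
\end{lemma}
\pf
Let $e_j$ be the distance from $x_j$ to the point of the frozen cycle near
$(-1)^ja$. Within $\eta$ of $\pm\pi/2$ we have $|\cos x|\le\eta$. Therefore
\[
e_j\le|y_j-\Lambda|+\theta e_{j-1}\quad(N\le j\le n),\qquad
|\sigma_n-f(\Lambda)|\le\eta\,(e_n+e_{n-1}),
\]
and $e_{N-1}\le\theta$. Iterate the first inequality and substitute it in the
second. The coefficient of $|y_{n+1-k}-\Lambda|$ is $\eta$ for $k=1$ and
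$\eta(\theta^{k-1}+\theta^{k-2})$ for $k\ge2$. In both cases it is at most
$\theta^{k/2}$. As $\kappa h<2$,
\[
\kappa h\,|\sigma_n-f(\Lambda)|
\le\frac12\sum_{j=N}^nc_{n+1-j}|y_j-\Lambda|+2\theta^{n-N}.
\]
Subtract $\Lambda$ from both sides of Eq.~(\ref{Rec}) and use this estimate.
The terms with $j\le0$ add up to $\tau_n(x_0-\Lambda)$. The terms with
$1\le j<N$ and the remainder $2\theta^{n-N}$ are $O(n^{-1-\alpha})=o(\tau_n)$.
\epf

\subsubsection{$K=K_{c2}$}

We compare $y_n$ with power functions, as is done in \cite{VZ,WS} for the
equation $D^\alpha y=-y^\gamma$ and its discretizations. Let $\kappa=\pi/2$.
Since $w_n\to0$ and $y_n\to0$, we can choose $N$ so that Lemma~\ref{LR}
applies for all $n\ge N$ with $\Lambda=y_{n+1}$:
\begin{equation}
\kappa hf(y_{n+1})=\sum_{j=N}^np_j\,(y_j-y_{n+1})+\tau_n\bigl(x_0+o(1)\bigr).
\label{Red2}
\end{equation}
For $0<\gamma<1$, splitting the sum at $j=n/2$ and using
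$c_k=O(k^{-1-\alpha})$ gives
\begin{equation}
\sum_{j=N}^np_j\bigl(j^{-\gamma}-(n+1)^{-\gamma}\bigr)
\le B_\gamma\,\tau_n\,(n+1)^{-\gamma}
\label{Pow}
\end{equation}
with a constant $B_\gamma$. Let $\beta=\alpha/3$ and
$B=\max(B_\beta,B_{2\beta})$, and let $b_*$ be the coefficient of
$n^{-\alpha/3}$ in Eq.~(\ref{Crit}). By Eq.~(\ref{tau}), for every $b>0$,
\begin{equation}
\kappa h\,\frac\pi2\,(bn^{-\beta})^3\sim(b/b_*)^3\,x_0\tau_n .
\label{Bal}
\end{equation}

{\it Upper bound.} Fix $b>b_*$ and a large $N_1\ge N$. Choose $M\ge0$ so that
$\varphi_j=bj^{-\beta}+Mj^{-2\beta}$ satisfies $\varphi_j\ge y_j$ for
$N\le j\le N_1$. Suppose that $y_j>\varphi_j$ for some $j\ge N$. The sequence
$y_j-\varphi_j$, $j\ge N$, tends to zero, so it attains a positive maximum at
some $j=n+1>N_1$. There $y_j-y_{n+1}\le\varphi_j-\varphi_{n+1}$ for
$N\le j\le n$. By Eq.~(\ref{Pow}), the sum in Eq.~(\ref{Red2}) is at most
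$B\tau_n\varphi_{n+1}\le B\tau_ny_{n+1}$. Hence
$\kappa hf(y_{n+1})\le\tau_n(x_0+o(1))$, where $o(1)$ does not depend on $M$.
For large $N_1$ this contradicts $y_{n+1}>b(n+1)^{-\beta}$ and
Eq.~(\ref{Bal}). Thus $\limsup n^\beta y_n\le b$.

{\it Lower bound.} Fix $0<b<b_*$ and a large $N_1\ge N$. Choose $M\ge0$ so
that $\varphi_j=bj^{-\beta}-Mj^{-2\beta}$ satisfies $\varphi_j\le y_j$ for
$N\le j\le N_1$. If $y_j<\varphi_j$ for some $j\ge N$, then $y_j-\varphi_j$
attains a negative minimum at some $j=n+1>N_1$. There
\[
y_j-y_{n+1}\ge-M\bigl(j^{-2\beta}-(n+1)^{-2\beta}\bigr),\qquad
M(n+1)^{-2\beta}<b(n+1)^{-\beta}-y_{n+1}.
\]
The last expression tends to zero and does not involve $M$. So
Eqs.~(\ref{Red2}) and (\ref{Pow}) give
$\kappa hf(y_{n+1})\ge\tau_n(x_0-o(1))$, with $o(1)$ independent of $M$. For
large $N_1$ this contradicts $y_{n+1}<b(n+1)^{-\beta}$ and Eq.~(\ref{Bal}).
Thus $\liminf n^\beta y_n\ge b$.

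We have shown that $y_n\sim b_*n^{-\beta}$. For large $n$, Eq.~(\ref{wy})
gives $|w_n|\le|y_n|+|w_{n-1}|/2$, so $w_n=O(n^{-\beta})$. A second use of
Eq.~(\ref{wy}) gives $w_n=y_n+O(n^{-2\beta})$. This proves
Theorem~\ref{ThS}(a).

\subsubsection{$K>K_{c2}$}

By the preceding result there is $N$ such that, for $\kappa=\pi/2$,
\begin{equation}
0<y_j<\eta_1,\qquad |w_j|<\eta
\label{Box}
\end{equation}
for all $j\ge N-1$. Choose $N_1\ge N$ so that, for $n\ge N_1$, the term $o(1)$
in Eq.~(\ref{Red}) is at most $x_0/4$ in modulus and $2\tau_nx_0<hf_0$. By
continuity, Eq.~(\ref{Box}) remains true for $N-1\le j\le N_1$ whenever
$\kappa\in(\pi/2,\kappa_1]$ is close enough to $\pi/2$. Fix such a $\kappa$
and put $\ell=\min(m_*,y_N,\dots,y_{N_1})>0$.

We claim that $\ell\le y_j\le\eta_1$ and $|w_j|\le\eta$ for all $j\ge N$.
Assume this for $N\le j\le n$, where $n\ge N_1$. Eq.~(\ref{Red}) with
$\Lambda=\eta_1$ gives
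\[
y_{n+1}-\eta_1\le-\kappa hf_0+2\tau_nx_0<0 .
\]
Since $f(\ell)\le0$, Eq.~(\ref{Red}) with $\Lambda=\ell$ gives
\[
y_{n+1}-\ell\ge\tau_n(x_0-\ell-x_0/4)>0 .
\]
By Eq.~(\ref{wy}), $|w_{n+1}|\le\eta/4+\eta/4+\eta^2\le\eta$. The claim
follows by induction.

Now take $\Lambda=\limsup y_n$ in Eq.~(\ref{Red}), along a subsequence on
which $y_{n+1}\to\Lambda$. The upper limit of the right side is at most zero.
So $f(\Lambda)\le0$, that is, $\limsup y_n\le m_*$. In the same way
$f(\liminf y_n)\ge0$. Since $\liminf y_n\ge\ell>0$, this means
$\liminf y_n\ge m_*$. Hence $y_n\to m_*$.

Finally, the inequality $e_j\le|y_j-m_*|+\theta e_{j-1}$ from the proof of
Lemma~\ref{LR} shows that $x_n$ approaches the frozen cycle $m_*\pm\pi/2$.
Since $m_*=\arccos(K_{c2}/K)$, Theorem~\ref{ThS}(b) is proved.

\section{Conclusion}

For $0<\alpha<1$ and $K\le K_{c2}$, the similarity of the two Standard
$\alpha$FMs observed in \cite{E14} is an exact and global statement. The
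attractors depend only on $K/K_{c1}$, and they are those of the memoryless map
$x\mapsto-(K/K_{c1})\sin x$. No trajectory in this region is asymptotically
chaotic or has an asymptotic period greater than two. The memory remains
visible in the approach to the attractor: by Eqs.~(\ref{Rate}) and
(\ref{Crit}), the leading correction determines the initial condition.

For the fractional difference map, the limit of a trajectory changes from the
antisymmetric cycle to a $\pi$-shift cycle exactly at
$K_{c2}=2^{\alpha-1}\pi$, the value at which such cycles were found to appear
in \cite{E18}. This value tends to $\pi/2$ as $\alpha\to0$, whereas the
finite-time curve of \cite{E14} ends at $2.262$. The law $n^{-\alpha/3}$ shows
how slowly a simulation approaches the limit on this curve when $\alpha$ is
small.

The rate of convergence at $K=K_{c1}$ is not determined here, and above
$K_{c2}$ only Theorem~\ref{ThS}(b) is proved. The orders $1<\alpha<2$ are not
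covered. For them the analogue of Theorem~\ref{ThG}(a) is false, since the
initial data $x_0=0$, $p_0=\pi$ give $x_n=\pi n$ for every $K$. The natural
next problem is to decide whether global convergence persists up to the birth
of the $T=4$ cycles.

\end{document}
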